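\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Bannai--Ito and non-symmetric Wilson polynomials]
{A short proof that the Bannai--Ito and non-symmetric Wilson polynomials coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Genest, Vinet and Zhedanov identifying the Bannai--Ito
polynomials with the non-symmetric Wilson polynomials is proved directly from
the definitions. The three-term recurrence relation is factored into a two-term
relation with operator coefficients, from which the eigenvalue equation follows
by induction. No earlier result on either family is used. The isomorphism of the
associated algebras is deduced from a single identity. The continuous
orthogonality relation and the non-compact representations are also recovered.
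\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to give a short and complete proof of a theorem of
Genest, Vinet and Zhedanov \cite{GVZ}: the Bannai--Ito polynomials and the
non-symmetric Wilson polynomials differ only by an affine change of variable.
The proof rests on a factorization of the Bannai--Ito recurrence relation. We
first recall the two families and describe how the theorem has been obtained
until now.

\subsection{The Bannai--Ito polynomials and their algebra}
Let $a,b,c,d$ be complex numbers and put $\sigma=a+b+c+d$. The monic Bannai--Ito
polynomials \cite{BI} are defined, in the parametrization of \cite{GVZ}, by
$B_{-1}=0$, $B_0=1$ and
\begin{equation}\label{rec}
xB_n=B_{n+1}+(2a+1-A_n-C_n)B_n+A_{n-1}C_nB_{n-1}.
\end{equation}
Here $C_0=0$, the last term is absent for $n=0$, and otherwise
\begin{align*}
2(n+\sigma+2)A_n&=\begin{cases}
(n+2a+2c+2)(n+2a+2d+2)&n\text{ even},\\
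(n+2a+2b+2)(n+2\sigma+3)&n\text{ odd},\end{cases}\\
-2(n+\sigma+1)C_n&=\begin{cases}
n(n+2c+2d+1)&n\text{ even},\\
(n+2b+2c+1)(n+2b+2d+1)&n\text{ odd}.\end{cases}
\end{align*}
We assume throughout that $\sigma\neq-2,-3,\dots$, so that these coefficients
are defined. Tsujimoto, Vinet and Zhedanov \cite{TVZ} proved that
\begin{equation}\label{BIeig}
\mathcal LB_n=\lambda_nB_n,\qquad\lambda_n=(-1)^n(n+\sigma+\tfrac32),
\end{equation}
where
\begin{multline*}
\mathcal Lf(x)=\frac{(x+2c+1)(x+2d+1)}{2x+1}\bigl(f(-1-x)-f(x)\bigr)\\
+\frac{(x-2a-1)(x-2b-1)}{1-2x}\bigl(f(1-x)-f(x)\bigr)+(\sigma+\tfrac32)f(x).
\end{multline*}
They also introduced the Bannai--Ito algebra. In its universal form, it is
generated by $K_1,K_2,K_3$ subject to the requirement that the three elements
\begin{equation}\label{omega}
\omega_i=K_jK_k+K_kK_j-K_i,\qquad\{i,j,k\}=\{1,2,3\},
\end{equation}
be central.

The proof in \cite{GVZ} takes \eqref{BIeig} from \cite{TVZ} and changes
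variables. The change of variables is immediate and we have nothing to add to
it. The work lies in connecting the definition \eqref{rec} with an eigenvalue
equation, and this is the part that we simplify. In \cite[\S\S2, 4]{TVZ}, and in
the condensed account \cite[\S\S3--5]{DGTVZ}, one constructs the
eigenpolynomials of $\mathcal L$ by triangularity and checks that $\mathcal L$
and $x$ realize the Bannai--Ito algebra. One then builds two ladder operators in
that algebra, finds their four families of matrix elements by comparing leading
terms, and combines them to reach \eqref{rec}. Treatments based on Newton bases
\cite{VS,VZ} proceed in the same direction: the eigenvalue problem is solved
first and the recurrence is derived afterwards.

\subsection{The non-symmetric Wilson polynomials and their algebra}
Let $w_0=\frac12-z$ and $w_1=z$, and let $R_j$ be the reflection
$w_j\mapsto-w_j$, so that $R_0f(z)=f(1-z)$ and $R_1f(z)=f(-z)$. For complex
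parameters $t_j,u_j$, $j=0,1$, set
\begin{equation}\label{TU}
\phi_j=\frac{(w_j+t_j)^2-u_j^2}{2w_j},\qquad
T_j=t_j+\phi_j(R_j-1),\qquad U_j=-T_j-w_j.
\end{equation}
Groenevelt \cite{G} defined the non-symmetric Wilson polynomial $p_n(z)$ as the
monic polynomial of degree $n$ such that
\begin{equation}\label{Weig}
(T_0+T_1)p_n=\gamma_np_n,\qquad
\gamma_{2m}=t_0+t_1+m,\quad\gamma_{2m-1}=-(t_0+t_1+m).
\end{equation}
Its existence and uniqueness will come out of our proof. The universal
degenerate double affine Hecke algebra of type $(C_1^\vee,C_1)$ is modelled on
the operators \eqref{TU}. It has four generators $T_0,T_1,U_0,U_1$, whose sum is
$-\frac12$ and whose squares are central.

The ingredients of our argument have precedents. The quadratic relations
\eqref{quad} below, and their use to determine $T_1p_n$, are in \cite[\S2]{G}.
The step from $B_n$ to $B_{n+1}$ in \eqref{two} is, up to a scalar, the action
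of a ladder operator of \cite{TVZ}; it is an additive version of the
intertwiners of Sahi \cite{S,NS}. Jacobi matrices were written as linear
combinations of two involutions in \cite{DVZ}, and this idea was related to the
Bannai--Ito polynomials in \cite{DTVZ} and to the double affine Hecke algebra in
\cite{TVZ2}. Our contribution is to read the ladder relation directly off the
recurrence \eqref{rec}. This removes the triangularity argument, the
Bannai--Ito algebra and all leading-term computations from the proof. One need
not even know that the operators preserve polynomials.

\subsection{Outline}
Section 2 contains the main theorem, Proposition \ref{main}, followed by the
isomorphism of algebras. Section 3 recovers the two remaining results of
\cite{GVZ}, on orthogonality and on representations. Section 4 concludes.

\section{Identification of the polynomials and of the algebras}
In this section the two families of polynomials are identified, and then the two
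algebras. The variables and parameters are matched as in \cite{GVZ}:
\begin{equation}\label{dict}
\begin{gathered}
x=\tfrac12-2z,\\
2t_0=c+d+\tfrac12,\quad 2t_1=a+b+\tfrac12,\quad 2u_0=c-d,\quad 2u_1=a-b.
\end{gathered}
\end{equation}

\begin{prop}\label{main}
Let $\sigma\ne-2,-3,\dots$. Under \eqref{dict}, the polynomial $p_n$ exists and
is unique for every $n\ge0$, and
\[
B_n(x)=(-2)^np_n\bigl(\tfrac14-\tfrac x2\bigr).
\]
Moreover, $B_n$ is the only monic polynomial solution of \eqref{BIeig}.
\end{prop}

\begin{proof}
\emph{Step 1: the quadratic relations.} On rational functions one has
\begin{equation}\label{quad}
T_j^2=t_j^2,\qquad U_j^2=u_j^2.
\end{equation}
To see this, drop the index $j$. Since $\phi(w)+\phi(-w)=2t$, every odd function
$g(w)$ satisfies $T(\phi g)=-t\phi g$. Taking $g=(R-1)f$ gives
$(T+t)(T-t)f=0$. Since $R$ anticommutes with $w$, we also have
$Tw+wT=2(t-\phi)w=u^2-t^2-w^2$, whence $(T+w)^2=u^2$.

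To treat even and odd $n$ together, we use the notation
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
&S_n&H_n&r_n&s_n\\\hline
n\text{ even}&2U_1&2(U_0+U_1)&a-b&c-d\\
n\text{ odd}&2T_1&2(T_0+T_1)&a+b+\frac12&c+d+\frac12
\end{array}
\]
By \eqref{quad} and the definition of $U_j$,
\begin{equation}\label{rel}
\begin{aligned}
S_n^2&=r_n^2,&\qquad S_n+S_{n-1}&=x-\tfrac12,\\
(H_n-S_n)^2&=s_n^2,& H_n+H_{n+1}&=-1.
\end{aligned}
\end{equation}

\emph{Step 2: the recurrence factors.} For $n\ge0$, put
\[
N_n=n+\sigma+2\neq0,\qquad \beta_n=\frac{N_n^2+r_n^2-s_n^2}{2N_n}.
\]
For either parity, the two factors in the numerator of $A_n$ are
$N_n+r_n\pm s_n$, and those of $-C_{n+1}$ are $N_n-r_n\pm s_n$. Both
denominators are $2N_n$. Hence
\[
A_n=r_n+\beta_n,\qquad C_{n+1}=r_n-\beta_n.
\]
The second formula also covers $C_0=0$ if we set $\beta_{-1}=r_{-1}=2t_1$. As
$r_n+r_{n-1}=2a+\frac12$, the recurrence \eqref{rec} reads
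\[
B_{n+1}=(x-\tfrac12+\beta_n-\beta_{n-1})B_n-(r_{n-1}^2-\beta_{n-1}^2)B_{n-1}.
\]
Substituting $x-\frac12=S_n+S_{n-1}$ and $r_{n-1}^2=S_{n-1}^2$ turns it into
\[
B_{n+1}-(S_n+\beta_n)B_n
=(S_{n-1}-\beta_{n-1})\bigl[B_n-(S_{n-1}+\beta_{n-1})B_{n-1}\bigr].
\]
For $n=0$ the right side is $2(T_1-t_1)1=0$. By induction,
\begin{equation}\label{two}
B_{n+1}=(S_n+\beta_n)B_n,\qquad n\ge0.
\end{equation}

\emph{Step 3: the eigenvalue equation.} Since $2(t_0+t_1)=\sigma+1$, equation
\eqref{Weig} is equivalent, for either parity, to $H_np_n=-N_np_n$. We claim
that $H_nB_n=-N_nB_n$. This holds for $n=0$ because $T_j1=t_j$. Assume it for
$n$. By \eqref{rel},
\[
H_nS_n+S_nH_n=H_n^2+r_n^2-s_n^2,
\]
and applying this to $B_n$ gives
\[
(H_n-N_n)S_nB_n=2N_n\beta_nB_n=-(H_n-N_n)\beta_nB_n.
\]
By \eqref{two}, this says that $H_nB_{n+1}=N_nB_{n+1}$. Since $H_{n+1}=-1-H_n$,
the claim follows for $n+1$.

The $B_n$ thus form a basis of $\mathbb C[z]$ made of eigenvectors of
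$T_0+T_1$. The eigenvalues $\gamma_n$ are distinct: this is clear for indices of
equal parity, and $2(\gamma_{2k}-\gamma_{2l+1})=2N_{k+l}\ne0$. Each eigenspace
in $\mathbb C[z]$ is therefore a line. As $B_n$ has leading coefficient $(-2)^n$
in $z$, the first assertion follows.

For the second, note that under \eqref{dict} the reflections $R_0,R_1$ become
$x\mapsto-1-x$ and $x\mapsto1-x$, while $2\phi_0,2\phi_1$ become the two
fractions in $\mathcal L$. So $\mathcal L=2(T_0+T_1)+\frac12$, and likewise
$\lambda_n=2\gamma_n+\frac12$. This is the change of variables of \cite{GVZ},
and it makes \eqref{BIeig} and \eqref{Weig} the same equation.
\end{proof}

We turn to the algebras. The map below is that of \cite{GVZ}, where the
relations are computed separately in each direction and the centrality of the
Casimir element $\Omega=K_1^2+K_2^2+K_3^2$ is taken as known. A single identity
accounts for all three points.

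\begin{prop}\label{alg}
Denote $T_1,T_0,U_1,U_0$ by $G_\epsilon$, with $\epsilon=(+,+,+)$, $(+,-,-)$,
$(-,+,-)$, $(-,-,+)$ respectively. The formulas
\begin{equation}\label{map}
4G_\epsilon=\epsilon_1K_1+\epsilon_2K_2+\epsilon_3K_3-\tfrac12,\qquad
K_i=\sum_\epsilon\epsilon_iG_\epsilon
\end{equation}
define mutually inverse isomorphisms between the universal degenerate double
affine Hecke algebra and the Bannai--Ito algebra.
\end{prop}

\begin{proof}
The four vectors $(1,\epsilon_1,\epsilon_2,\epsilon_3)$ are orthogonal. Hence
\eqref{map} identifies the free algebra on the $K_i$ with the algebra generated
by the $G_\epsilon$ subject only to $\sum G_\epsilon=-\frac12$. In this algebra,
define $\omega_i$ by \eqref{omega}. Squaring \eqref{map} and using
$\epsilon_j\epsilon_k=\epsilon_i$, we get
\begin{equation}\label{sq}
16G_\epsilon^2=\Omega+\tfrac14
+\epsilon_1\omega_1+\epsilon_2\omega_2+\epsilon_3\omega_3.
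\end{equation}
In a quotient where the $G_\epsilon^2$ are central, so are the
$\omega_i=4\sum_\epsilon\epsilon_iG_\epsilon^2$. In a quotient where the
$\omega_i$ are central, \eqref{sq} shows that $\Omega$ commutes with each
generator $G_\epsilon$. Then $\Omega$ is central, and by \eqref{sq} again so is
every $G_\epsilon^2$. The two sets of defining relations are thus equivalent.
\end{proof}

For the operators \eqref{TU} one finds $K_1=\mathcal L$ and $K_2=x$. By
\eqref{quad} and \eqref{sq}, the structure constants of this realization are
\begin{equation}\label{const}
\begin{gathered}
\omega_1=4(t_1^2+t_0^2-u_1^2-u_0^2),\qquad
\omega_2=4(t_1^2-t_0^2+u_1^2-u_0^2),\\
\omega_3=4(t_1^2-t_0^2-u_1^2+u_0^2).
\end{gathered}
\end{equation}

\section{Continuous orthogonality and the non-compact algebra}
In this section the other two results of \cite{GVZ} are derived for
completeness. The arguments are standard and no simplification is claimed for
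them; the contour shift is that of \cite[\S3.1]{G}.

Let $\Re a,\Re b>0$ and let $(c,d)$ be $(\bar a,\bar b)$ or $(\bar b,\bar a)$.
Put $x=iy$. By \eqref{rec}, the monic polynomials $Q_n(y)=(-i)^nB_n(iy)$ satisfy
\begin{equation}\label{Qrec}
yQ_n=Q_{n+1}+\kappa_nQ_n+v_nQ_{n-1},
\end{equation}
with $\kappa_n=-i(2a+1-A_n-C_n)$ and $v_n=-A_{n-1}C_n$. We write
$\Gamma(\alpha\pm z)$ for $\Gamma(\alpha+z)\Gamma(\alpha-z)$. We shall use
Wilson's integral \cite{W}, \cite[\S3.6]{AAR}: if $\alpha_1,\dots,\alpha_4$ have
positive real parts and
$\Delta_+(z)=\prod_k\Gamma(\alpha_k\pm z)/\Gamma(\pm2z)$, then
\begin{equation}\label{wilson}
\frac1{2\pi i}\int_{-i\infty}^{i\infty}\Delta_+(z)\,dz
=\frac{2\prod_{j<k}\Gamma(\alpha_j+\alpha_k)}
{\Gamma(\alpha_1+\alpha_2+\alpha_3+\alpha_4)}.
\end{equation}

\begin{prop}\label{orth}
One has
\[
\frac1{4\pi}\int_{-\infty}^\infty Q_n(y)Q_m(y)W(y)\,dy
=h_0\,v_1\cdots v_n\,\delta_{nm},
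\]
where
\begin{align*}
W(y)&=\left|\frac{\Gamma(a+1+\frac{iy}2)\Gamma(b+1+\frac{iy}2)
\Gamma(c+\frac12+\frac{iy}2)\Gamma(d+\frac12+\frac{iy}2)}
{\Gamma(\frac12+iy)}\right|^2,\\
h_0&=\frac{\Gamma(a+b+\frac32)\Gamma(c+d+\frac32)}{\Gamma(\sigma+2)}
\prod_{\xi=a,b}\;\prod_{\eta=c,d}\Gamma(\xi+\eta+1).
\end{align*}
\end{prop}

\begin{proof}
Take $(\alpha_k)=(a+\frac14,b+\frac14,c+\frac34,d+\frac34)$, so that
\[
\phi_1(z)=\frac{(\alpha_1+z)(\alpha_2+z)}{2z},\qquad
\phi_0(z)=\frac{(\alpha_3-z)(\alpha_4-z)}{1-2z},
\]
and let $\Delta(z)=\phi_1(-z)\Delta_+(z)$. Then
$W(y)=\Delta(\frac14-\frac{iy}2)$, and the integral to be computed is
$\langle Q_n,Q_m\rangle$ for the bilinear form
$\langle f,g\rangle=\frac1{2\pi i}\int_{\Re z=1/4}fg\,\Delta\,dz$ on
polynomials. The functions
\begin{align*}
\phi_0\Delta&=\frac{\prod_k\Gamma(\alpha_k+z)\Gamma(\alpha_k+1-z)}
{\Gamma(2z)\Gamma(2-2z)},\\
\phi_1\Delta&=\frac{\Gamma(\alpha_1+1\pm z)\Gamma(\alpha_2+1\pm z)
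\Gamma(\alpha_3\pm z)\Gamma(\alpha_4\pm z)}{\Gamma(1\pm2z)}
\end{align*}
are invariant under $R_0$ and $R_1$ respectively. Like $\Delta$, they are
holomorphic on the strip $-\frac14\le\Re z\le\frac34$ and decay exponentially
there, by Stirling's formula. Reflecting the integration variable and shifting
the contour back therefore gives
$\langle\phi_jR_jf,g\rangle=\langle f,\phi_jR_jg\rangle$. So $T_0+T_1$ is
symmetric, and since the $\gamma_n$ are distinct, Proposition \ref{main} gives
$\langle Q_n,Q_m\rangle=0$ for $n\neq m$.

By \eqref{Qrec},
$\langle Q_n,Q_n\rangle=\langle yQ_{n-1},Q_n\rangle
=v_n\langle Q_{n-1},Q_{n-1}\rangle$. To find $\langle1,1\rangle$, move the
contour to $\Re z=0$ and replace $\Delta$ by its even part $t_1\Delta_+$. Since
$2t_1=\alpha_1+\alpha_2$, formula \eqref{wilson} gives $h_0$.
\end{proof}

As $W>0$, the $Q_n$ have real coefficients, $\kappa_n$ is real and $v_n>0$. The
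polynomials $e_n=Q_n/\sqrt{h_0v_1\cdots v_n}$ form an orthonormal basis of
$\mathbb C[y]$ for the inner product $\frac1{4\pi}\int f\bar g\,W\,dy$.

\begin{prop}
The operators $J_1=K_1$, $J_2=-iK_2$, $J_3=-iK_3$ on $\mathbb C[y]$ satisfy the
non-compact Bannai--Ito relations
\begin{gather*}
J_1J_2+J_2J_1=J_3-i\omega_3,\qquad J_2J_3+J_3J_2=-J_1-\omega_1,\\
J_3J_1+J_1J_3=J_2-i\omega_2,
\end{gather*}
whose constants are real. They act by
\[
J_1e_n=\lambda_ne_n,\qquad
J_2e_n=\sqrt{v_{n+1}}\,e_{n+1}+\kappa_ne_n+\sqrt{v_n}\,e_{n-1},
\]
with $v_0=0$. This representation is irreducible, and it is self-adjoint in the
sense that each $J_k$ is a symmetric operator on $\mathbb C[y]$.
\end{prop}

\begin{proof}
The relations are \eqref{omega} rescaled. Since $t_0=\bar t_1$ and
$u_0=\pm\bar u_1$, \eqref{const} shows that $\omega_1$, $i\omega_2$, $i\omega_3$
are real. The actions are \eqref{BIeig} and \eqref{Qrec}. Their matrices are
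real and symmetric, and so is that of $J_3$ by the first relation. A non-zero
invariant subspace contains some $e_n$, because the $\lambda_n$ are distinct. It
then contains all of them, because $v_n\ne0$ for $n\ge1$.
\end{proof}

\section{Conclusion}
We have shown that the Bannai--Ito recurrence relation amounts to the product
formula
\[
B_n=(S_{n-1}+\beta_{n-1})\cdots(S_1+\beta_1)(S_0+\beta_0)\,1,
\]
in which each factor carries one eigenfunction of $T_0+T_1$ to the next. This
proves together the theorem of \cite{GVZ} and the eigenvalue equation of
\cite{TVZ} on which it relied. The argument divides by no constant depending on
the parameters other than $N_n$. It therefore covers all complex parameters with
$\sigma\neq-2,-3,\dots$, including the truncated cases where some $A_{n-1}C_n$
vanishes. One may ask whether the other families of $-1$ orthogonal polynomials
can be treated in the same way, without passing to limits.

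\end{document}
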